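\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The diameter of random Bely\u{\i} surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budzinski, Curien and Petri proved that the Brooks--Makover random surface built from $2n$ ideal triangles has diameter $(2+o(1))\log n$ in probability. We give a short proof, which also shows that the difference between the diameter and $2\log n$ is tight. The upper bound follows from the Schwarz lemma and two union bounds on a random cubic graph. The lower bound follows from the Gauss--Bonnet formula and the known law of the cusp degrees.
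\end{abstract}

\section{Introduction}

How well a closed hyperbolic surface is connected can be read from its diameter, its Cheeger constant or its spectral gap. For the diameter, the best possible behaviour is known. A comparison of areas shows that a surface of genus $g$ has diameter at least $\log g-O(1)$, and Budzinski, Curien and Petri \cite{BCPmin} constructed surfaces of diameter $(1+o(1))\log g$. Mathien and Petri \cite{MP} have since reduced the error to $O(\log\log g)$. Both constructions are random, and one may ask how the other models of random surfaces compare with them. We refer to \cite{Petri} for a survey of these models.

\paragraph{The Brooks--Makover model.}
Pair the sides of $2n$ ideal hyperbolic triangles uniformly at random and glue them without shear. This gives a cusped surface $S_n^O$. Filling in the cusps and uniformizing gives a closed hyperbolic surface $S_n^C$, whose genus is typically close to $n/2$. Brooks and Makover \cite{BM} introduced this model and showed that its diameter is of order $\log n$. Budzinski, Curien and Petri \cite{BCP} found the constant, which is $2$. We give a new proof of their theorem, in the following sharper form.

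\begin{theorem}\label{thm:main}
With probability tending to $1$ as $n\to\infty$,
\[ \diam(S_n^C)\le 2\log n+13. \]
For every $\eps>0$ there is a constant $C$ such that, for all large $n$,
\[ \PP\big(\diam(S_n^C)\ge 2\log n-C\big)\ge 1-\eps. \]
In particular, $\diam(S_n^C)/\log n$ converges to $2$ in probability.
\end{theorem}

\paragraph{The proof in brief.}
By the Schwarz lemma, the neighbourhood of a cusp of degree $d$ ends up inside a ball of $S_n^C$ of radius about $\log d$. The Gauss--Bonnet formula shows that these balls, together with what remains of the triangles, have barely enough area to cover $S_n^C$. So they can hardly overlap. Two of the cusps have degree of order $n$, and they must therefore be about $2\log n$ apart.

For the upper bound, a point at height $a$ in a cusp is within distance $\log a+O(1)$ of about $a$ triangles. From there we simply take neighbourhoods in the dual graph. Each step costs at most $\log 3$ in distance and multiplies the number of triangles by at least $7/4$. Since $(7/4)^2>3$, a little more than $\sqrt n$ triangles are reached within distance $\log n+O(1)$, whatever the value of $a$. Two such sets of triangles touch, by the birthday paradox.

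\paragraph{Relation to earlier work.}
From \cite{BCP} we take the picture of a cusp as a disk of radius $\log d$, the use of the two largest cusps for the lower bound, and the idea of travelling along a cusp while revealing the gluing. The proof in \cite{BCP} controls the compactified metric through Brooks's comparison theorem \cite{Brooks} and the large cusps theorem of \cite{BM}. Its upper bound splits into three cases according to the degrees, each with its own peeling algorithm. Here the area count replaces the two comparison results, and the growth of graph neighbourhoods replaces the three cases.

Comparing the two metrics by a Schwarz lemma goes back to Brooks, and the radius $R(d)$ below appears in his theorem. Growing neighbourhoods until the birthday paradox applies is the method of Bollob\'as and Fernandez de la Vega \cite{BF} for random regular graphs. The first moment bound behind Proposition \ref{prop:growth} is classical, see for instance \cite{HLW}. For the lower bound we quote, as \cite{BCP} does, the description of the cusp degrees due to Gamburd \cite{Gamburd} and Chmutov and Pittel \cite{CP}.

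An upper bound $(2+o(1))\log n$ can also be approached through the spectrum. Magee \cite{Magee} observed that a spectral gap $\frac14-o(1)$ gives such a bound when the systole is bounded below, and Shen and Wu \cite{SW} established this gap for $S_n^C$ by the polynomial method for strong convergence. We use no spectral information.

\section{Geometric preliminaries}

\subsection{Brooks--Makover surfaces}

An ideal triangle has three sides, three corners and a \emph{centre}, the fixed point of its rotation of order three. The perpendiculars from the centre meet the sides at their \emph{midpoints}. Take $2n$ labelled oriented ideal triangles and a uniform perfect matching of their $6n$ sides. Glue matched sides isometrically, midpoint to midpoint, and compatibly with the orientations. The result is a complete hyperbolic surface $S_n^O$ of area $2\pi n$. Its \emph{dual graph} $G_n$ has one vertex for each triangle and one edge for each matched pair. It is cubic, and may have loops and multiple edges.

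The \emph{degree} of a cusp is the number of corners incident to it. We list the cusps as $v_1,\dots,v_s$ in such a way that their degrees satisfy $d_1\ge\dots\ge d_s$. Then $\sum_j d_j=6n$, and we put
\[ W=\sum_{j=1}^s\frac1{d_j}. \]

Filling in the cusps gives a closed Riemann surface $S_n^C$ of Euler characteristic $s-3n+2n$. With high probability, that is, with probability tending to $1$, it is connected and has genus at least $2$ (see \cite{BM}, or \cite[Theorems 3.1 and 4.1]{CP}). All geometric statements below are made on this event. The surface $S_n^C$ then carries a unique conformal hyperbolic metric, whose distance we denote by $\dist$. The Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\Area(S_n^C)=2\pi(n-s).
\end{equation}

\subsection{The Schwarz lemma around a cusp}

Let $\HH$ be the upper half-plane and $\DD$ the unit disk, with their hyperbolic metrics. For $k\in\mathbb Z$, let $\Delta_k\subset\HH$ be the ideal triangle with vertices $k$, $k+1$ and $\infty$. Its centre is $k+\frac12+i\frac{\sqrt3}2$.

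Let $v$ be a cusp of degree $d$. Since the gluing has no shear, there is a universal covering $p_v\colon\HH\to S_n^O$ with the following properties. It satisfies $p_v(z+d)=p_v(z)$, it maps each $\Delta_k$ onto a triangle of the gluing, and it sends the corners at $\infty$ of $\Delta_0,\dots,\Delta_{d-1}$ to the $d$ corners at $v$, in counterclockwise order. The formulas
\[ f_v(e^{2\pi iz/d})=p_v(z),\qquad f_v(0)=v \]
define a holomorphic map $f_v\colon\DD\to S_n^C$. Indeed, near $0$ this is the chart used to fill in $v$.

The Schwarz--Pick lemma states that a holomorphic map between complete hyperbolic Riemann surfaces does not increase lengths, and hence does not increase areas. We apply it to $p_v$, to $f_v$ and to the inclusion of $S_n^O$, all viewed as maps into $S_n^C$. The centres of $\Delta_0$ and $\Delta_1$ are at distance $\log 3$ in $\HH$, so
\begin{equation}\label{eq:step}
\text{the centres of two adjacent triangles are at distance at most $\log 3$ in $S_n^C$.}
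\end{equation}
Next, consider the cusp neighbourhood
\[ N_v=\{v\}\cup p_v(\{\im z>1\})=f_v(\{|w|<e^{-2\pi/d}\}). \]
The disk $\{|w|<e^{-2\pi/d}\}$ has hyperbolic radius $R(d)=\log\coth(\pi/d)$, so
\begin{equation}\label{eq:ball}
N_v\text{ lies in the ball of $S_n^C$ with centre $v$ and radius }R(d).
\end{equation}

\subsection{Two distance estimates}

Both estimates are deterministic. The first separates the two largest cusps.

\begin{lemma}\label{lem:far}
If $s\ge2$, then $\displaystyle\dist(v_1,v_2)\ge 2\log\frac{d_2}{7+14W}$.
\end{lemma}

\begin{proof}
Let $K$ be the complement of $\bigcup_j N_{v_j}$. The cusp neighbourhoods remove from each triangle three disjoint regions of area $1$, each isometric to $\{0\le\re z\le1,\ \im z>1\}$. Hence $K$ has area $2\pi n-6n$ in $S_n^O$, and at most this area in $S_n^C$. Since $\coth t\le\frac1t+\frac t3$ for $t>0$, a disk of radius $R(d)$ in $\HH$ has area
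\[ A(d)=2\pi\big(\cosh R(d)-1\big)=2\pi\Big(\coth\frac{2\pi}d-1\Big)\le d-2\pi+\frac{14}d. \]

Put $\ell=\dist(v_1,v_2)$. Choose a lift of each $v_j$ to the universal cover of $S_n^C$, with the lifts of $v_1$ and $v_2$ at distance $\ell$. Let $B_j$ be the disk of radius $R(d_j)$ around the lift of $v_j$. By \eqref{eq:ball}, the surface is covered by $K$ and the projection of $\bigcup_j B_j$. Using \eqref{eq:GB} and $\sum_jd_j=6n$, we get
\begin{align*}
2\pi(n-s)&\le 2\pi n-6n+\sum_{j=1}^sA(d_j)-\Area(B_1\cap B_2)\\
&\le 2\pi(n-s)+14W-\Area(B_1\cap B_2).
\end{align*}
Thus $\Area(B_1\cap B_2)\le14W$.

Let $\rho=R(d_2)-\ell/2$. If $\rho>0$, then $B_1\cap B_2$ contains the disk of radius $\rho$ around the midpoint of the two lifts, because $R(d_1)\ge R(d_2)$. That disk has area $2\pi(\cosh\rho-1)\ge\pi e^\rho-2\pi$, so $\pi e^\rho\le7+14W$. This inequality also holds if $\rho\le0$. Finally $e^{R(d_2)}=\coth(\pi/d_2)\ge d_2/\pi$, which gives $d_2e^{-\ell/2}\le7+14W$.
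\end{proof}

The second estimate connects an arbitrary point to the dual graph. Let $c$ be a corner and let $a\ge1$ and $r\ge0$ be integers. Turn counterclockwise around the cusp of $c$, and record the first $a$ corners met, starting with $c$ itself. We define $U(c,a,r)$ to be the set of triangles within distance $r$, in $G_n$, of a triangle containing one of these corners. If $a$ is at most the degree of the cusp, the recorded corners are distinct, and so
\begin{equation}\label{eq:size}
a/3\le|U(c,a,0)|\le a.
\end{equation}

\begin{lemma}\label{lem:near}
For every $x\in S_n^C$ there are a corner $c$ and an integer $a\ge1$, at most the degree of the cusp of $c$, with the following property. For every $r\ge0$, the centres of all triangles of $U(c,a,r)$ are within distance $\log(3^ra)+4$ of $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:step} it suffices to treat $r=0$. The perpendiculars from the centre cut a triangle into three congruent pieces, one for each corner. In $\Delta_k$, the piece at $\infty$ lies in $\{\im z\ge\sqrt3/2\}$. Hence there is a cusp $v$, of degree $d$ say, such that either $x=v$, or $x=p_v(t+iy)$ with $t\in\mathbb R$ and $y\ge\sqrt3/2$.

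Suppose first that $x=p_v(t+iy)$ with $y\le d$. Take $a=\lceil y\rceil$, so that $a\le d$ and $a\le2y$. Let $c$ be the image of the corner at $\infty$ of $\Delta_{\lfloor t\rfloor}$. Then $U(c,a,0)$ consists of the images of the $\Delta_k$ with $\lfloor t\rfloor\le k<\lfloor t\rfloor+a$. To go from $t+iy$ to the centre of such a $\Delta_k$, move horizontally and then vertically. This path has length at most
\[ \frac ay+\log\frac{2y}{\sqrt3}\le\log a+3. \]

In the remaining cases, $x=f_v(w)$ with $|w|<e^{-2\pi}$. The disk $\{|w|\le e^{-2\pi}\}$ has hyperbolic diameter $2\log\coth\pi<1$. So $x$ is within distance $1$ of $f_v(e^{-2\pi})=p_v(id)$, and the first case applies to this point.
\end{proof}

\section{Proof of the theorem given combinatorial estimates}

We now state three estimates on the random matching and deduce Theorem \ref{thm:main} from them. They are proved in Section \ref{sec:combi}.

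\subsection{Lower bound}

\begin{proposition}\label{prop:degrees}
For every $\eps\in(0,1)$ there is a constant $M$ such that, for all large $n$,
\[ \PP\big(s\ge2,\ d_2\ge n/M\text{ and }W\le M\big)\ge1-\eps. \]
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
We may assume $\eps<1$. Apply Proposition \ref{prop:degrees} with $\eps/2$ in place of $\eps$. For large $n$, with probability at least $1-\eps$, its event occurs and $S_n^C$ is connected and hyperbolic. Lemma \ref{lem:far} then gives
\[ \diam(S_n^C)\ge\dist(v_1,v_2)\ge2\log n-2\log\big(M(7+14M)\big).\qedhere \]
\end{proof}

\subsection{Upper bound}

For a set $U$ of triangles, let $U^+$ be $U$ together with its neighbours in $G_n$, and let $\partial U$ be the set of edges with exactly one end in $U$. Note that $|U^+|\le4|U|$. From now on,
\[ m=\lceil\sqrt n\,\log n\rceil. \]

\begin{proposition}\label{prop:growth}
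With high probability, every set $U$ of at most $4m$ triangles satisfies
\[ |U^+|\ge\tfrac74|U|\qquad\text{and}\qquad|\partial U|\ge\tfrac12|U|. \]
\end{proposition}

\begin{proposition}\label{prop:birthday}
With high probability, the following holds for all sets $U=U(c,a,r)$ and $U'=U(c',a',r')$ with $a,a'\le6n$ and $r,r'<6n$. If $|\partial U|\ge m/2$ and $|\partial U'|\ge m/2$, then $U$ and $U'$ intersect or are joined by an edge of $G_n$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Define $\theta$ by $(7/4)^\theta=3$. Since $(7/4)^2=49/16>3$, we have $1<\theta<2$. We may therefore take $n$ so large that $3(3m)^\theta\le6n$. Assume that the conclusions of Propositions \ref{prop:growth} and \ref{prop:birthday} hold.

Let $x\in S_n^C$, and let $c$ and $a\le6n$ be given by Lemma \ref{lem:near}. We construct a set $U_x$, of the form considered in Proposition \ref{prop:birthday}, such that
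\begin{equation}\label{eq:goal}
m\le|U_x|\le4m,\quad\text{and all centres of triangles of $U_x$ are within $\log(6n)+4$ of $x$.}
\end{equation}
If $a\ge3m$, take $U_x=U(c,3m,0)$. It is contained in $U(c,a,0)$, so \eqref{eq:goal} follows from \eqref{eq:size} and Lemma \ref{lem:near}.

If $a<3m$, consider the sets $U(c,a,r)$ for $r=0,1,2,\dots$ The first has between $a/3$ and $3m$ elements. As long as the size is less than $m$, the next step multiplies it by a factor between $7/4$ and $4$. Let $r$ be the first index at which the size is at least $m$, and take $U_x=U(c,a,r)$. Then $|U_x|\le4m$. Moreover $(7/4)^{r-1}\le3m/a$. This is clear if $r=0$, and otherwise it follows from $(7/4)^{r-1}a/3\le|U(c,a,r-1)|<m$. Raising to the power $\theta$, we find
\[ 3^ra\le3\Big(\frac{3m}a\Big)^\theta a\le3(3m)^\theta\le6n. \]
In particular $r<6n$, and Lemma \ref{lem:near} gives \eqref{eq:goal}.

Now let $x,x'\in S_n^C$. By Proposition \ref{prop:growth}, both $\partial U_x$ and $\partial U_{x'}$ have at least $m/2$ elements. By Proposition \ref{prop:birthday}, some triangle of $U_x$ is equal or adjacent to some triangle of $U_{x'}$. Combining \eqref{eq:goal} and \eqref{eq:step},
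\[ \dist(x,x')\le2\big(\log(6n)+4\big)+\log3\le2\log n+13.\qedhere \]
\end{proof}

\section{Proof of the combinatorial estimates}\label{sec:combi}

\subsection{Proof of Proposition \ref{prop:degrees}}

Let $N=6n$. We use the following case of \cite[Theorem 2.2]{CP}, which extends \cite{Gamburd} to all $n$.
\begin{quote}
\emph{Let $\alpha$ and $\beta$ be independent permutations of $N$ points, with $\alpha$ uniform among products of $2n$ disjoint $3$-cycles and $\beta$ uniform among products of $3n$ disjoint transpositions. Then the law of $\alpha\beta$ is within total variation distance $O(1/n)$ of the uniform law on permutations of sign $(-1)^n$.}
\end{quote}
The cusp degrees are the cycle lengths of $\alpha\beta$, where $\alpha$ rotates the sides of each triangle and $\beta$ is the matching. As the law of $\beta$ is invariant under conjugation, it does not matter whether $\alpha$ is fixed or random. So if a property of the cycle lengths has probability $q$ for a uniform permutation of $N$ points, then the degrees have it with probability at most $2q+O(1/n)$.

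A uniform permutation has on average $1/k$ cycles of length $k$, for $1\le k\le N$. Let $\delta\in(0,\frac12)$. Markov's inequality gives the following bounds for such a permutation.
\begin{itemize}
\item The sum of the inverse cycle lengths has mean less than $2$. It exceeds $1/\delta$ with probability at most $2\delta$.
\item The number of points in cycles of length at most $\delta^2N$ has mean at most $\delta^2N$. It is at least $\delta N$ with probability at most $\delta$.
\item A cycle longer than $(1-\delta)N$ exists with probability at most $\sum_{(1-\delta)N<k\le N}1/k\le2\delta+2/N$.
\end{itemize}
If the last two events fail, then at least $\delta N$ points lie outside the longest cycle, and one of them lies in a cycle longer than $\delta^2N$. Hence, with probability at least $1-10\delta-O(1/n)$, we have $s\ge2$, $d_2>\delta^2N$ and $W\le1/\delta$. Take $\delta=\eps/11$ and $M=\delta^{-2}$.\qed

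\subsection{Proof of Proposition \ref{prop:growth}}

Let $E(U)$ be the number of edges of $G_n$ with both ends in $U$, loops included. We first show that, with high probability,
\begin{equation}\label{eq:sparse}
E(U)\le\tfrac{12}{11}|U|\qquad\text{whenever }|U|\le16m.
\end{equation}
Let $1\le k\le16m$ and $j=\lfloor12k/11\rfloor+1$, so that $k+k/11<j\le2k$. There are at most $(2en/k)^k$ sets of $k$ triangles. Among the $3k$ sides of such a set, the number of ways to choose $j$ disjoint pairs is at most $(9k^2/2)^j/j!\le(15k)^j$. Given pairs all belong to the matching with probability $\prod_{i=1}^j(6n-2i+1)^{-1}$, which is at most $(5n)^{-j}$ for large $n$. The probability that \eqref{eq:sparse} fails for some set of size $k$ is thus at most
\[ \Big(\frac{2en}k\Big)^k\Big(\frac{3k}n\Big)^j=(6e)^k\Big(\frac{3k}n\Big)^{j-k}\le\bigg(6e\Big(\frac{48m}n\Big)^{1/11}\bigg)^k. \]
Since $m/n\to0$, the sum of these bounds over $k\ge1$ tends to $0$.

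Now assume \eqref{eq:sparse} and let $|U|\le4m$. Then $|\partial U|=3|U|-2E(U)\ge\frac9{11}|U|\ge\frac12|U|$. There are $3|U|-E(U)$ edges with at least one end in $U$, and all of them have both ends in $U^+$. As $|U^+|\le16m$, we obtain
\[ \tfrac{21}{11}|U|\le3|U|-E(U)\le E(U^+)\le\tfrac{12}{11}|U^+|, \]
that is, $|U^+|\ge\frac74|U|$.\qed

\subsection{Proof of Proposition \ref{prop:birthday}}

Fix $(c,a,r)$ and $(c',a',r')$. We reveal the matching one pair at a time, by asking for the partner of a side chosen in terms of the previous answers. At any stage, call a side \emph{free} if its partner is still unknown. Conditionally on the answers so far, the free sides are matched uniformly.

First reveal the pairs crossed when turning through the $a$ corners starting at $c$. Then perform $r$ rounds of breadth-first search from the triangles so found. This determines $U$, and reveals only pairs with both sides in $U$. Determine $U'$ in the same way. If the proposition fails for these parameters, then $U$ and $U'$ are disjoint, and no edge of $\partial U$ or $\partial U'$ has been revealed. Each of the two sets then has at least $m/2$ free sides.

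Condition on any outcome of this first stage in which $U$ and $U'$ are disjoint and each has at least $m/2$ free sides. Reveal the partners of the free sides of $U$ one after another, until a side of $U'$ is found or no free side is left in $U$. Up to that moment $U'$ keeps all its free sides, so each attempt finds one with conditional probability at least $(m/2)/(6n)$. Each attempt uses up at most two sides of $U$. So if no edge joins $U$ to $U'$, at least $m/4$ attempts are made and all of them fail. This has probability at most
\[ \Big(1-\frac m{12n}\Big)^{m/4}\le\exp\Big(-\frac{m^2}{48n}\Big)\le\exp\Big(-\frac{(\log n)^2}{48}\Big). \]
There are at most $(6n)^6$ choices of the two triples, so a union bound completes the proof.\qed

\end{document}
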